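\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{\operatorname{OT}}
\newcommand{\AB}{\operatorname{AB}}

\title{Above and Below in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Chen and Pohoata studied the above--below Ramsey function, which asks for a cyclic subsequence of a point sequence in $\R^d$ whose projection to $\R^{d-1}$ is already cyclic. They showed that it is doubly exponential for $d=3$. For larger $d$ their upper bound has $d-1$ exponentials, and by a theorem of Balko this many are needed in the combinatorial version of the problem.

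We show that the function is doubly exponential for every $d\geq 3$. More generally, if the projection that forgets $b$ coordinates is cyclic, then $b+1$ exponentials suffice, whatever the dimension. The proof adapts the dominating set argument of Mulrenin, Pohoata, and Zakharov.
\end{abstract}

\section{Introduction}

\subsection{Background}

The cups-caps theorem of Erd\H{o}s and Szekeres \cite{ES} is the planar case of a Ramsey theorem for orientations. Given points $x_1,\dots,x_N\in\R^d$, the \emph{orientation} of a tuple $i_0<\dots<i_d$ is the sign of the determinant with columns $(1,x_{i_0}),\dots,(1,x_{i_d})$. The sequence is in \emph{general position} if no orientation is zero. It is \emph{cyclic}, or order-type homogeneous, if in addition all orientations agree. Let $\OT_d(n)$ be the least $N$ such that every sequence of $N$ points in general position in $\R^d$ has a cyclic subsequence of length $n$. We write $T_h(x)$ for the result of applying the map $x\mapsto 2^x$ a total of $h$ times. The upper bound in the following theorem is due to Suk \cite{Suk}. The lower bound combines work of Eli\'a\v{s}, Matou\v{s}ek, Rold\'an-Pensado, and Safernov\'a \cite{EMRS} and of B\'ar\'any, Matou\v{s}ek, and P\'or \cite{BMP}.

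\begin{theorem}[\cite{BMP,EMRS,Suk}]\label{OT}
For every fixed $d\geq 2$, we have $\OT_d(n)=T_{d-1}(\Theta(n))$.
\end{theorem}

In their work on convex polytopes in $\R^3$, Pohoata and Zakharov \cite{PZ} met a version of this problem in which a projection of the sequence is known to be cyclic. Chen and Pohoata \cite{CP} extended it to all dimensions. We state it with one more parameter.

\begin{definition}
For $1\leq b<d$, let $\OT_{d,b}(n)$ be the least $N$ with the following property: every sequence of $N$ points in general position in $\R^d$ whose projection to the first $d-b$ coordinates is cyclic has a cyclic subsequence of length $n$. The \emph{above--below function} is $\AB^{(d)}(n)=\OT_{d,1}(n)$.
\end{definition}

The name comes from the case $d=3$. If four points project to a convex quadrilateral, then their orientation records which diagonal passes above the other. The definition in \cite{CP} is phrased in these terms and is shown there to agree with the one above.

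\begin{theorem}[Chen--Pohoata, 2026 \cite{CP}]\label{CPthm}
We have $\AB^{(3)}(n)=2^{2^{\Theta(n)}}$. For every fixed $d\geq 3$,
\[
\AB^{(d)}(n)\leq T_{d-1}(O(n)).
\]
\end{theorem}

\begin{remark}
The lower bound for $d=3$ comes from a construction of Eli\'a\v{s} and Matou\v{s}ek \cite{EM}. Their higher-order Erd\H{o}s--Szekeres problem is the special case in which the projection lies on the moment curve. For the upper bound, Chen and Pohoata show that the orientations form a \emph{monotone coloring}. Balko \cite{Balko} proved that monotone colorings of $(d+1)$-tuples can require $T_{d-1}(\Omega(n))$ vertices, so this property alone gives nothing better.
\end{remark}

A separate line of work concerns Ramsey numbers of tight monotone paths. Moshkovitz and Shapira \cite{MS} determined their tower height by attaching sets of labels to the vertices. Mulrenin, Pohoata, and Zakharov \cite{MPZ} found that one exponential can be saved when the path may use more than half of the colors. Their idea is to keep only a small dominating set of labels in place of the whole set.

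\subsection{Our results}

For $d\geq 4$, the upper bound of Theorem~\ref{CPthm} has the same height as the one in Theorem~\ref{OT}, so it draws no benefit from the cyclic projection. Our main result determines the tower height of the above--below function in every dimension.

\begin{theorem}\label{main}
For every $d\geq 3$ there are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
2^{2^{cn}}\leq \AB^{(d)}(n)\leq 2^{2^{n^{C}}}.
\]
\end{theorem}

In particular, for $d\geq 4$ Balko's bound cannot be attained by colorings that come from points. We also show that in general the height is governed by the number of forgotten coordinates and not by the dimension.

\begin{theorem}\label{mainb}
For all $1\leq b<d$ there are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
T_b(cn)\leq \OT_{d,b}(n)\leq T_{b+1}(n^{C}).
\]
\end{theorem}

Towers of height independent of the uniformity were obtained by Bukh and Matou\v{s}ek \cite{BM} for semialgebraic relations on the line, and by Adibelli and Tomon \cite{AT} for relations of bounded degree. Neither result gives a height independent of $d$ here, since both the dimension and the degree of the orientation predicate grow with $d$. Moreover, a cyclic projection satisfies only inequalities, and need not lie on any algebraic curve of low degree.

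\subsection{Organization}

Section~\ref{prelim} recalls the dominating set argument and collects our tools. Section~\ref{smain} proves the upper bound in Theorem~\ref{main}, first for the moment curve and then for arbitrary cyclic projections. Section~\ref{sb} proves the upper bound in Theorem~\ref{mainb}, and Section~\ref{slower} gives both lower bounds. We close with open problems in Section~\ref{conclusion}.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq 2$ and logarithms are binary. Constants may depend on the dimensions and on the numbers of functions involved, but on nothing else. For nonnegative quantities, $X\asymp Y$ means that each is at most a constant times the other.

\subsection{The dominating set argument}

In the argument of Seidenberg \cite{Sei}, as extended in \cite{MS}, each vertex carries a set of labels and distinct vertices carry distinct sets. Counting these sets costs an exponential. The authors of \cite{MPZ} use a theorem of Alon, Brightwell, Kierstead, Kostochka, and Winkler \cite{ABKKW} on majority tournaments to replace each set by a small dominating subset. The map remains injective, because a collision would produce a new label that beats every member of the dominating set.

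We follow the same plan in Lemma~\ref{lift}. Our labels are approximations to the last coordinate, and one label beats another at a point if its error there is smaller. We find a small dominating set of labels and assign to each point its best member. If many points collide, they produce a label that beats their own. Our dominating sets do not come from majority tournaments but from the following classical fact, usually attributed to Gallai.

\begin{lemma}\label{pierce}
If a family of nonempty compact intervals has no $K$ pairwise disjoint members, then some set of fewer than $K$ real numbers meets every member.
\end{lemma}

\begin{proof}
We may assume that the family is nonempty. The infimum $x$ of the right endpoints is finite, since otherwise there would be infinitely many disjoint members. The members that miss $x$ lie strictly to its right. Any finite disjoint collection of them can be extended by a member whose right endpoint is close to $x$. So they include no $K-1$ disjoint intervals, and we finish by induction.
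\end{proof}

\subsection{Semialgebraic colorings of pairs and triples}

The case $k=2$ of the next theorem is due to Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS}. The case $k=3$ is due to Conlon, Fox, Pach, Sudakov, and Suk \cite{CFPSS}.

\begin{theorem}\label{semi}
For every $D$ there is a constant $C$ with the following property. Let $k\in\{2,3\}$, and consider at most $D$ polynomials of degree at most $D$ in the coordinates of $k$ points of $\R^D$. Every sequence of at least $T_{k-2}(n^C)$ points of $\R^D$ has a subsequence of length $n$ on which each polynomial has the same sign ($+$, $0$ or $-$) on all increasing $k$-tuples.
\end{theorem}

These results are usually stated for a single relation. For $k=2$, one applies that statement repeatedly. For $k=3$, the proof in \cite{CFPSS} handles several polynomials at once, as follows. At step $t$, let $y_t$ be the first remaining point. Among the other remaining points $y$, keep a largest class on which all the signs of $P(y_s,y_t,y)$, for $s<t$ and $P$ in our list, are constant. There are $t^{O(1)}$ classes by the standard bound on sign patterns \cite[Section 6.2]{Mat}, so $2^{O(\ell\log \ell)}$ points allow $\ell$ steps. For $s<t<u$, the sign of $P(y_s,y_t,y_u)$ equals that of $P(y_s,y_t,y_\ell)$, and the case $k=2$ applies.

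\subsection{Spread functions}

\begin{definition}
A real function $g$ on a finite set $I$ is \emph{spread} if it has no zeros and $|g(i)/g(i')|\notin(1/2,2)$ for all distinct $i,i'\in I$. Functions $f_1,\dots,f_m$ without zeros are \emph{separated} if $f_j/f_{j'}$ is spread whenever $j\neq j'$.
\end{definition}

Both properties pass to subsets. If $g$ is spread, then for any $\lambda>0$ and $R\geq 1$,
\begin{equation}\label{count}
\#\{i\in I:\lambda\leq |g(i)|\leq R\lambda\}\leq 1+\log R .
\end{equation}
The use of rapidly growing subsequences goes back to Rosenthal and to Bukh and Matou\v{s}ek \cite{BM}, and P\'or \cite{Por} developed a qualitative theory of them for sequences of vectors. The next lemma is a version of a step in \cite{BM} and in work of Jin and Tomon \cite{JT}.

\begin{lemma}\label{center}
Let $u_1,\dots,u_q$ be real functions on a set $I$ with $|I|\geq 2^{n^C}$, where $C=C(q)$. There are a set $J\subseteq I$ of size $n$ and numbers $c_1,\dots,c_q$ such that each $u_l-c_l$ is either identically zero or spread on $J$.
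\end{lemma}

\begin{proof}
Order $I$ arbitrarily. By both cases of Theorem~\ref{semi}, there are $n+2$ elements on which every $u=u_l$ is constant or strictly monotone, and $u(i)+u(k)-2u(j)$ has the same sign for all $i<j<k$. Suppose that $u$ is strictly monotone. If $|u(k)-u(j)|\geq|u(j)-u(i)|$ for all such triples, let $c$ be the first value of $u$. Then $|u(k)-c|\geq 2|u(j)-c|$ for $j<k$. Otherwise the reverse inequality holds for all triples, and we let $c$ be the last value. Finally, delete the first and last elements.
\end{proof}

For functions on an ordered set, we write $[f_1,\dots,f_m](i_1,\dots,i_m)$ for the determinant of the matrix with entries $f_j(i_l)$.

\begin{lemma}\label{dominant}
Let $f_1,\dots,f_m$ be separated on an ordered set $I$.
\begin{enumerate}
\item[(a)] There is a constant $A=A(m)$ such that, for every nonzero $c\in\R^m$, all but at most $A$ elements $i\in I$ satisfy
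\[
\tfrac12\max_j|c_jf_j(i)|\leq\Big|\sum_jc_jf_j(i)\Big|\leq\tfrac32\max_j|c_jf_j(i)| .
\]
\item[(b)] If $|I|\geq n^C$, where $C=C(m)$, then there is a set $J\subseteq I$ of size $n$ such that $[f_1,\dots,f_m]$ is nonzero and has the same sign on all increasing $m$-tuples of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{count}, two nonzero terms are within a factor $2m$ of each other at only boundedly many elements. At all other elements, the largest term is more than twice the sum of the rest in absolute value.

(b) By the pigeonhole principle and the monotone subsequence theorem, we may assume that each $f_j$ has constant sign and each $|f_{j'}/f_j|$ is monotone. After relabeling, this ratio increases whenever $j<j'$. Keep every $r$th element, where $2^r\geq m!$. Then $|f_j(i)f_{j'}(i')|\geq m!\,|f_{j'}(i)f_j(i')|$ for $j<j'$ and $i<i'$. So removing an inversion multiplies a term of the determinant by at least $m!$ in absolute value. Hence the diagonal term outweighs all the others together, and its sign is constant.
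\end{proof}

\section{Proof of Theorem~\ref{main}}\label{smain}

We regard an affine function on $\R^d$ as a function of the index $i$, by evaluating it at $x_i$. The determinant of any $d+1$ affine functions is a fixed multiple of the determinant that defines the orientation. By Lemma~\ref{dominant}(b), it therefore suffices to find $d+1$ affine functions that are separated on a subsequence of length $n^{O(1)}$.

\subsection{The proof for the moment curve}

We begin with the case in which the dominating set argument is all that is needed. The following lemma adds one function to a separated family at the price of one exponential, however large the family is.

\begin{lemma}\label{lift}
Let $f_1,\dots,f_m$ be separated on $I$, where $|I|\geq 2^{n^C}$ and $C=C(m)$, and let $f:I\to\R$ be arbitrary. There are a linear combination $\phi$ of $f_1,\dots,f_m$ and a set $J\subseteq I$ of size $n$ such that either $f-\phi$ vanishes on $J$, or $f_1,\dots,f_m,f-\phi$ are separated on $J$.
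\end{lemma}

\begin{proof}
A \emph{label} is a vector $c\in\R^m$, and we write $\phi_c=\sum_jc_jf_j$. Put $B=7m^2n+A$, with $A$ the integer from Lemma~\ref{dominant}(a), and call a $B$-element subset of $I$ a \emph{block}. Choose $K\leq 2^{n^{O(1)}}$ so that Lemma~\ref{center}, applied to $m$ functions on $K$ elements, gives a set of size $4mn+1$. If $C$ is large, then $|I|\geq(40mB+1)nK^m$.

For a block $Z$, a label $c$ and $j\in[m]$, define
\[
\lambda_j(Z,c)=\max_{i\in Z}\frac{|f(i)-\phi_c(i)|}{|f_j(i)|},\qquad
\Lambda_j(Z,c)=\big[c_j-4\lambda_j(Z,c),\ c_j+4\lambda_j(Z,c)\big].
\]

\smallskip
\noindent\emph{Case 1: for no $j$ are there $K$ pairwise disjoint intervals $\Lambda_j(Z,c)$.}
By Lemma~\ref{pierce}, for each $j$ there is a set $C_j$ of fewer than $K$ numbers that meets every $\Lambda_j(Z,c)$. Our dominating set is $\mathcal D=C_1\times\dots\times C_m$. Assign to each $i\in I$ a label $\Theta(i)\in\mathcal D$ that minimizes $|f(i)-\phi_c(i)|$ over $c\in\mathcal D$. Some label $c$ is assigned to all elements of a set $Y$ with $|Y|\geq(40mB+1)n$. Put $z=f-\phi_c$.

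We claim that for every $j$ and every $\mu>0$, fewer than $40B$ elements of $Y$ satisfy $\mu/2<|z/f_j|<2\mu$. Suppose otherwise, and divide $[-2\mu,2\mu]$ into $40$ equal intervals. We obtain a block $Z$ of such elements and a number $\delta$ with $|z/f_j-\delta|\leq\mu/20$ on $Z$. Let $c'$ be obtained from $c$ by adding $\delta$ to the $j$th coordinate, so that $\lambda_j(Z,c')\leq\mu/20$. Some $x\in C_j$ lies in $\Lambda_j(Z,c')$, and hence $|x-c'_j|\leq\mu/5$. Let $c''$ be obtained from $c$ by replacing the $j$th coordinate with $x$. Then $c''\in\mathcal D$, and on $Z$ we have
\[
|f-\phi_{c''}|\leq\Big(\frac{\mu}{20}+\frac{\mu}{5}\Big)|f_j|<|z| .
\]
So $c''$ beats $c$ on $Z$, contrary to the definition of $\Theta$. This proves the claim.

If $z$ has $n$ zeros in $Y$, we are done. Otherwise delete the zeros and choose elements of $Y$ greedily. After each choice, delete for every $j$ the elements at which $|z/f_j|$ differs from its value at the chosen element by a factor less than $2$. Each step deletes fewer than $40mB$ elements. So we obtain $n$ elements on which every $z/f_j$ is spread.

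\smallskip
\noindent\emph{Case 2: for some $j_0$ there are $K$ pairwise disjoint intervals $\Lambda_{j_0}(Z_t,c^t)$, $t\in[K]$.}
Apply Lemma~\ref{center} to the $m$ functions $t\mapsto c^t_j$. We obtain $4mn+1$ values of $t$ and a label $c^*$ such that each function $t\mapsto c^t_j-c^*_j$ is zero or spread on these values. At most one of the intervals contains $c^*_{j_0}$, so we can keep $4mn$ values of $t$ for which it does not. Put $z=f-\phi_{c^*}$.

Fix one of these values $t$. For $i\in Z_t$, let $\nu(i)=\max_j|c^t_j-c^*_j||f_j(i)|$. Since $|c^t_{j_0}-c^*_{j_0}|>4\lambda_{j_0}(Z_t,c^t)$, we have $|f(i)-\phi_{c^t}(i)|<\nu(i)/4$. Apply Lemma~\ref{dominant}(a) to $c^t-c^*$. It shows that all but $A$ elements of $Z_t$ satisfy $\nu(i)/4\leq|z(i)|\leq2\nu(i)$. On a set $Z'_t$ of at least $7mn$ of these elements, the maximum defining $\nu(i)$ is attained at the same index $j(t)$.

Keep $4n$ values of $t$ with a common index $j(t)=j^*$. The numbers $\mu_t=|c^t_{j^*}-c^*_{j^*}|$ are positive, and hence spread. Keeping every fourth one in order of size leaves $n$ values of $t$ for which the $\mu_t$ differ pairwise by factors of at least $16$. We have
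\[
\mu_t/4\leq|z/f_{j^*}|\leq2\mu_t\quad\text{on }Z'_t .
\]
So the sets $Z'_t$ are disjoint, and $z/f_{j^*}$ is spread on any set with one element from each of them.

We choose these elements one at a time. Let $j\neq j^*$, and let $i'$ be an element already chosen. Suppose that $|z/f_j|$ at $i\in Z'_t$ differs from its value at $i'$ by a factor less than $2$. Then $|f_{j^*}(i)/f_j(i)|$ lies in a fixed interval whose endpoints have ratio $32$. By \eqref{count}, this excludes at most $6$ elements $i$. Fewer than $6mn$ elements of $Z_t'$ are excluded in total, so the choices can be made with every $z/f_j$ spread.
\end{proof}

Now suppose that $x_i=(t_i,t_i^2,\dots,t_i^{d-1},y_i)$ with $t_1<\dots<t_N$. By Lemma~\ref{center}, some $t-c$ is spread on a subsequence of length $(\log N)^{\Omega(1)}$. The functions $1,t-c,\dots,(t-c)^{d-1}$ are affine in the first $d-1$ coordinates, and they are separated on this subsequence. Apply Lemma~\ref{lift} with $f=y$. By general position, $y-\phi$ has at most $d$ zeros. We thus obtain $d+1$ separated affine functions on a subsequence of length $(\log\log N)^{\Omega(1)}$, as required.

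\subsection{General cyclic projections}

An $m$-dimensional space $W$ of functions on $[N]$ is \emph{Chebyshev} if the determinant of a basis is nonzero and has the same sign on all increasing $m$-tuples. A sequence is cyclic exactly when its affine functions form such a space. Repeated use of Lemma~\ref{lift} would separate a basis of $W$ at the price of $m-1$ exponentials. We show that one is enough.

\begin{proposition}\label{cheb}
Let $W$ be an $m$-dimensional Chebyshev space on $[N]$, where $N\geq2^{n^C}$ and $C=C(m)$. Then there are functions $f_1,\dots,f_m\in W$ that are separated on some set of size $n$.
\end{proposition}

\begin{proof}
We pass once to a subset of size $(\log N)^{\Omega(1)}$. After that we pass a bounded number of times to a \emph{large} subset, meaning one whose size is at least a fixed positive power of the previous size.

\smallskip
\noindent\emph{Step 1: positive weights.}
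This step is the discrete form of a classical representation of Chebyshev systems \cite{KS}. Let $W_a$ consist of the functions in $W$ that vanish at the last $m-a$ elements of $[N]$, so that $\dim W_a=a$. Choose a basis $g_1,\dots,g_m$ of $W$ such that $g_1,\dots,g_a$ span $W_a$ for each $a$. Appending the last $m-a$ elements to an increasing $a$-tuple in $[N-m]$ gives a block triangular matrix. Hence $[g_1,\dots,g_a]$ is nonzero and of constant sign on such tuples. After changing signs in the basis, we may assume that it is positive for every $a$.

Put $M=N-2m$. For any function $f$ on $[N]$ and any $i\in[M]$, define
\[
D_af(i)=\frac{[g_1,\dots,g_{a-1},f](i,\dots,i+a-1)}{[g_1,\dots,g_a](i,\dots,i+a-1)} .
\]
Then $D_a$ kills $W_{a-1}$, and $D_ag_a=1$. Let $a<m$ and $i<M$. The functionals $f\mapsto D_af(i+1)-D_af(i)$ and $f\mapsto D_{a+1}f(i)$ depend only on $f(i),\dots,f(i+a)$. Both vanish on $W_a$, whose restriction to these $a+1$ elements has dimension $a$, so they are proportional. The coefficient of $f(i+a)$ is positive in both. Therefore there are weights $w_a(i)>0$ such that
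\begin{equation}\label{diff}
D_af(i+1)-D_af(i)=w_a(i)\,D_{a+1}f(i).
\end{equation}

Let $V_a=\{D_af:f\in W\}$, a space of functions on $[M]$. Each $V_a$ contains the constants, $V_m$ contains nothing else, and $V_1$ consists of the functions $f/g_1$ with $f\in W$. We use two consequences of \eqref{diff}.
\begin{itemize}
\item If $h\in V_{a+1}$ and $H(i+1)-H(i)=w_a(i)h(i)$ for all $i<M$, then $H\in V_a$.
\item Every function in $V_a$ changes sign at most $m-a$ times. Indeed, taking differences loses at most one sign change.
\end{itemize}

\smallskip
\noindent\emph{Step 2: factoring the iterated sums.}
A \emph{zigzag sum} is a function of $1\leq s\leq u\leq M$ of the form
\[
S(s,u)=\sum w_a(i_a)\,w_{a+1}(i_{a+1})\cdots w_e(i_e).
\]
Here $1\leq a\leq e<m$, and the variables range over $s\leq i_l<u$. For each $a<l\leq e$, one of the two conditions $i_l<i_{l-1}$ and $i_l\geq i_{l-1}$ is prescribed. There are boundedly many zigzag sums.

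Let $s\leq t\leq u$, and group the terms of $S(s,u)$ according to which variables are smaller than $t$. Within a group, a condition between variables on opposite sides of $t$ is always true or always false. So a nonempty group factors over the maximal runs of consecutive variables on the same side. This gives an identity, of the kind familiar for iterated integrals,
\begin{equation}\label{split}
S(s,u)=\sum_k P_k(s,t)\,Q_k(t,u).
\end{equation}
It has at most $2^m$ terms, and each $P_k$ and $Q_k$ is a possibly empty product of zigzag sums. Two of the terms are $S(s,t)$ and $S(t,u)$. The others involve only zigzag sums with fewer variables.

Let $\xi_t$ be the vector that lists the values of all zigzag sums at $(1,t)$. Apply \eqref{split} to the triple $(1,s,u)$ and use induction on the number of variables. This shows that $S(s,u)$ is a fixed polynomial in $\xi_s$ and $\xi_u$. So we may apply Theorem~\ref{semi} with $k=3$ to the sequence $(\xi_t)$ and to the differences between the terms of \eqref{split}. We obtain a set $J\subseteq[M]$ of size $(\log N)^{\Omega(1)}$ on which, for each $S$, one fixed term is a largest term for all triples. That is, $S(s,u)\asymp P(s,t)Q(t,u)$ for all $s<t<u$ in $J$.

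Let $s_0=\min J$ and $u_0=\max J$. If $s<t<u$ lie in $J$, then splitting all four sums at $t$ gives
\[
S(s,u)\,S(s_0,u_0)\asymp S(s,u_0)\,S(s_0,u).
\]
If $S(s_0,u_0)=0$, then $S(s,u)=0$ as well. Let $J_m$ consist of every second element of $J$. We conclude that for every zigzag sum $S$ there are functions $\alpha,\beta\geq0$ with
\begin{equation}\label{factor}
S(s,u)\asymp\alpha(s)\beta(u)\qquad\text{for all }s<u\text{ in }J_m .
\end{equation}

\smallskip
\noindent\emph{Step 3: summing one level at a time.}
For $a=m,m-1,\dots,1$ we find a large subset $J_a\subseteq J_m$ and $m-a+1$ functions in $V_a$ that are separated on $J_a$. On the whole interval $[\min J_a,\max J_a]$, each of these functions will be positive and will have the form
\begin{equation}\label{form}
h(i)=\sum w_a(i_a)\cdots w_e(i_e).
\end{equation}
Here $i_{a-1}=i$, and each variable $i_l$ is subject either to $s_l\leq i_l<i_{l-1}$ or to $i_{l-1}\leq i_l<u_l$. The bounds $s_l\leq\min J_a$ and $u_l\geq\max J_a$ are fixed numbers. The case $e=a-1$ stands for the constant function $1$, which starts the induction at $a=m$. At $a=1$, multiplying the $m$ functions by $g_1$ proves the proposition.

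Suppose that $J_{a+1}$ and its functions have been found, and let $h$ be one of them. For $t<t'$ in $J_{a+1}$, put
\[
\delta_h(t,t')=\sum_{t\leq i<t'}w_a(i)h(i)>0 .
\]
Expand $h$ by \eqref{form}. Group the terms according to whether each variable is smaller than $t$, lies in $[t,t')$, or is at least $t'$. As before, a nonempty group factors over the runs. Runs of the first kind give a function of $t$ alone, and runs of the third kind give a function of $t'$ alone. Runs of the second kind give zigzag sums at $(t,t')$, because the bounds $s_l$ and $u_l$ do not restrict them. By \eqref{factor}, we get
\[
\delta_h(t,t')\asymp\sum_k\alpha_k(t)\beta_k(t'),
\]
with at most $3^m$ terms and with $\alpha_k,\beta_k\geq0$.

By Theorem~\ref{semi} with $k=2$, one fixed term is largest for all pairs in a large subset. Let $s$ and $u$ be the first and last elements of this subset. For its elements $s<t<t'<u$, we then have
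\begin{equation}\label{cross}
\delta_h(t,t')\,\delta_h(s,u)\asymp\delta_h(s,t')\,\delta_h(t,u).
\end{equation}
Define $H^-(i)=\sum_{s\leq i'<i}w_a(i')h(i')$ and $H^+(i)=\sum_{i\leq i'<u}w_a(i')h(i')$ for $s\leq i\leq u$. Both extend to functions in $V_a$. Strictly between $s$ and $u$, both are positive and have the form \eqref{form}. Their sum is $\delta_h(s,u)$.

Suppose that $H^+\geq\delta_h(s,u)/2$ at half or more of the inner elements of the subset. For two such elements $t<t'$, \eqref{cross} gives $H^-(t')-H^-(t)\asymp H^-(t')$. So $H^-$ grows geometrically along them, and it is spread on a constant fraction of them. Otherwise $H^-\geq\delta_h(s,u)/2$ at half or more of the inner elements, and in the same way $H^+$ is spread on a constant fraction of those. Call the spread function $H$.

Do this for each of the $m-a$ functions $h$ in turn, passing to a large subset each time, and call the final subset $J'$. We take the resulting functions $H$ together with the constant $1$. Each $H$ is spread on $J'$, so it remains to treat the ratios $H_1/H_2$, where $H_1$ and $H_2$ come from different functions $h_1$ and $h_2$. If one of $H_1,H_2$ increases and the other decreases, their ratio is spread.

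Assume that both increase or both decrease. Suppose that $\lambda/2<H_1/H_2<2\lambda$ at elements $t_1<\dots<t_r$ of $J'$. We claim that $r\leq2m+6$. Since $H_j$ is spread, $\delta_{h_j}(t_l,t_{l+1})$ lies between one half and the whole of the larger of $H_j(t_l)$ and $H_j(t_{l+1})$. The larger value occurs at the same endpoint for $j=1,2$. Hence
\[
\lambda/4<\delta_{h_1}(t_l,t_{l+1})/\delta_{h_2}(t_l,t_{l+1})<4\lambda .
\]
This ratio is a weighted mean of $h_1/h_2$ over the interval $[t_l,t_{l+1})$. But $h_1/h_2$ is spread on $J'$. By \eqref{count}, its value at $t_l$ lies outside $[\lambda/4,4\lambda]$ for all but $5$ values of $l$. For each of the remaining $l<r$, one of the functions $h_1-4\lambda h_2$ and $h_1-\lambda h_2/4$ changes sign inside $[t_l,t_{l+1})$. Both lie in $V_{a+1}$, so together they change sign at most $2m$ times. Thus $r-6\leq2m$, as claimed.

By the claim, a greedy choice makes $H_1/H_2$ spread on a constant fraction of $J'$. Doing this for every pair gives $J_a$ and completes the induction.
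\end{proof}

\noindent\emph{Proof of the upper bound in Theorem~\ref{main}.}
The affine functions of the first $d-1$ coordinates form a Chebyshev space of dimension $d$. By Proposition~\ref{cheb}, some $d$ of them are separated on a subsequence of length $(\log N)^{\Omega(1)}$. Apply Lemma~\ref{lift} with $f$ equal to the last coordinate. General position excludes the vanishing alternative, so we obtain $d+1$ separated affine functions on a subsequence of length $(\log\log N)^{\Omega(1)}$. By Lemma~\ref{dominant}(b), it contains a cyclic subsequence of length $(\log\log N)^{\Omega(1)}$. \qed

\section{Proof of Theorem~\ref{mainb}}\label{sb}

The argument is the same, except that Lemma~\ref{lift} is used once for each forgotten coordinate.

\medskip
\noindent\emph{Proof of the upper bound in Theorem~\ref{mainb}.}
Let $C_0$ be an integer at least as large as the constants in Lemma~\ref{dominant}(b), Lemma~\ref{lift} and Proposition~\ref{cheb} for all $m\leq d+1$. Let $n\geq d+1$, and define
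\[
n_0=n^{C_0},\qquad n_{l+1}=2^{n_l^{C_0}} .
\]
Then $n_{b+1}\leq T_{b+1}(n^C)$ for a suitable constant $C$. Consider a sequence of $n_{b+1}$ points in general position whose projection to the first $d-b$ coordinates is cyclic. Proposition~\ref{cheb} gives $d-b+1$ affine functions of these coordinates that are separated on $n_b$ points.

Now apply Lemma~\ref{lift} to the remaining $b$ coordinates in order. At each step, $\phi$ involves only earlier coordinates, so $f-\phi$ is a nonconstant affine function. It therefore vanishes at no more than $d$ of the points, and the second alternative of the lemma holds. We end with $d+1$ affine functions that are separated on $n_0$ points. Lemma~\ref{dominant}(b) gives a cyclic subsequence of length $n$. \qed

\section{Lower bounds}\label{slower}

Both lower bounds follow from known constructions and a simple monotonicity property.

\begin{lemma}\label{mono}
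For $1\leq b<d$ and $n\geq d+2$, we have $\OT_{d+1,b}(n+1)\geq\OT_{d,b}(n)$.
\end{lemma}

\begin{proof}
Take a sequence $(x_i)$ in general position in $\R^d$ whose projection to the first $d-b$ coordinates is cyclic, and which has no cyclic subsequence of length $n$. Replace $x_i$ by $(R^i,x_i)$, where $R$ is very large. Expand each orientation determinant, in $\R^{d+1}$ or in the new projection, along the new row. The term of the last point dominates. So, up to a fixed sign, the orientation of a tuple is the old orientation of that tuple without its last point. The new sequence is therefore in general position, and its projection to the first $d+1-b$ coordinates is cyclic. A cyclic subsequence of length $n+1$ would give an old one of length $n$.
\end{proof}

Lemma~\ref{mono} gives $\AB^{(d)}(n)\geq\AB^{(3)}(n-d+3)$ for large $n$. The lower bound in Theorem~\ref{main} now follows from Theorem~\ref{CPthm}.

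Next, rotate any sequence in $\R^{b+1}$ so that its first coordinates are distinct. A cyclic sequence in $\R^1$ is just a strictly monotone one, so the monotone subsequence theorem gives $\OT_{b+1}(n)\leq\OT_{b+1,b}(n)^2$. The lower bound in Theorem~\ref{mainb} follows from Theorem~\ref{OT} and Lemma~\ref{mono}.

\section{Concluding remarks}\label{conclusion}

Theorem~\ref{main} determines the tower height of the above--below function, but not the power of $n$ at the top of the tower. Our proof loses a power of $n$ in several places, while for $d=3$ the correct exponent is $1$.

\begin{question}
Is it true that $\AB^{(d)}(n)\leq2^{2^{O(n)}}$ for every fixed $d\geq4$? If not, how does the optimal exponent of $n$ grow with $d$?
\end{question}

For $b\geq2$, Theorem~\ref{mainb} leaves a gap of one exponential. Our argument produces a separated family, which is more than is needed to control the sign of one determinant. When $b=d-1$, Theorem~\ref{OT} shows that the lower bound has the right height. We expect the case $b=1$ to be the only exception.

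\begin{conjecture}
For all $2\leq b<d$ there is a constant $C$ such that $\OT_{d,b}(n)\leq T_b(n^C)$.
\end{conjecture}

Finally, Theorem~\ref{main} separates the monotone colorings that come from points from arbitrary monotone colorings, by a number of exponentials that grows with $d$. It would be interesting to find a purely combinatorial property of the former that accounts for this.

\end{document}
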